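\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\Nset}{\mathbb{N}}

\title{Exact universality boundaries for the rules and synapse graphs of spiking neural P systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neary found the least number of neurons in a universal extended spiking neural P system, and suggested the number of rules as another measure of size. In earlier small universal systems the number of rules grows with the program of the simulated machine. Here we give a universal system with 4 rules in total. Its rules are standard and have no delay. No system with 3 rules is universal, even if extended rules and delays are permitted. We then determine, for every directed graph, whether it is the synapse graph of a deterministic universal system with generalised output. Call a neuron a junction if two of its in-neighbours can be reached from cycles. Universality is possible with extended rules if and only if some cycle contains a junction, and with standard rules if and only if some cycle contains two junctions. In the remaining cases every run is ultimately periodic.
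\end{abstract}

\section{Introduction}
Spiking neural P systems (SN P systems) were introduced, and proved universal, by Ionescu, P\u{a}un and Yokomori~\cite{IPY}. The search for small universal systems began with P\u{a}un and P\u{a}un~\cite{PP} and was continued by Zhang et al.~\cite{ZZP} and by Pan and Zeng~\cite{PZ}. Neary~\cite{N09} proved that 4 neurons are necessary and sufficient with extended rules. For standard rules he reached 17 neurons, and later 7~\cite{N15}.

The smallest of these systems save neurons by placing many rules in each one, with separate rules for each instruction of a universal counter machine. Neary~\cite{N09} closes by suggesting that one might count rules instead. This measure is well established for other P systems: for example, 23 antiport rules suffice for universality (see~\cite{VR}). Our first result determines the least number of rules in a universal SN P system. \emph{The answer is 4, for both standard and extended rules.} Our system has 4 neurons with one standard rule each, and uses neither delays nor forgetting rules. There is thus no trade-off between the number of neurons, the number of rules and the type of rules. Table~\ref{tab:small} compares it with earlier systems.

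\begin{table}[h]
\centering
\begin{tabular}{c|c|c|l}
neurons & rules & type of rules & source\\ \hline
84 & grows with $h$ & standard & P\u{a}un and P\u{a}un~\cite{PP}\\
67 & grows with $h$ & standard & Zhang et al.~\cite{ZZP}\\
17 & grows with $h$ & standard & Neary~\cite{N09}\\
7 & grows with $h$ & standard & Neary~\cite{N15}\\
10 & grows with $h$ & extended & Pan and Zeng~\cite{PZ}\\
4 & grows with $h$ & extended & Neary~\cite{N09,N15}\\
\textbf{4} & \textbf{4} & \textbf{standard} & \textbf{Section~\ref{sec:four}}\\ \hline
\end{tabular}
\caption{Universal SN P systems with standard output. Here $h$ is the number of instructions of the simulated counter machine.}\label{tab:small}
\end{table}

Our second result replaces the counting of neurons by a criterion that applies to every network. We define the \emph{index} of a directed graph as the largest number of junctions on a cycle (Definition~\ref{def:index}). For deterministic systems whose result is read from the spike train of one neuron, there are exactly three possibilities.
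\begin{itemize}
\item A graph of index 0 carries no universal system.
\item A graph of index 1 carries a universal system with extended rules, but none with standard rules.
\item A graph of index at least 2 carries a universal system with standard rules.
\end{itemize}
The system must use the given graph, so unwanted synapses may not be deleted. The non-universality results of~\cite{N09} are the smallest cases of our lower bound.

Earlier work on the structure of SN P systems includes normal forms that simplify the rules or bound the degrees of the graph~\cite{Ibarra,PPS,Mac}, and characterisations of systems with restricted kinds of neurons~\cite{IW}. In those results the network is chosen to suit the construction. We build on the idea, used in~\cite{N09}, of storing an instruction and a counter together in one number of spikes. The main new difficulty is that a neuron with a single standard rule can respond to this number only by firing or not firing.

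Sections~\ref{sec:snp} and~\ref{sec:cm} contain definitions. The 4-rule system is given in Section~\ref{sec:four}, and the constructions for arbitrary graphs in Section~\ref{sec:graphs}. In Section~\ref{sec:lower} we prove the matching lower bounds. We finish with some open questions.

\section{SN P systems}\label{sec:snp}
\begin{defn}[SN P system]
An SN P system $\Pi$ consists of a finite directed graph without loops or parallel edges, whose vertices are \emph{neurons} and whose edges are \emph{synapses}, together with an input neuron and an output neuron. Each neuron has an initial number of spikes and a finite set of rules of two kinds:
\begin{enumerate}
\item firing rules $E/s^b\to s^p;d$, where $E$ is a regular expression over $\{s\}$, $b\geqslant p\geqslant1$ and $d\geqslant0$;
\item forgetting rules $s^e\to\lambda$, where $e\geqslant 1$ and $s^e\notin L(E)$ for each firing rule of the neuron.
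\end{enumerate}
Rules of this generality are called \emph{extended}. They are \emph{standard} if always $p=1$.
\end{defn}

The \emph{content} of a neuron is its number of spikes. A firing rule applies to content $x$ if $x\geqslant b$ and $s^x\in L(E)$. When applied at timestep $t$ it removes $b$ spikes, and at timestep $t+d$ it sends $p$ spikes along each outgoing synapse. These can be used from timestep $t+d+1$. The neuron loses any spikes sent to it at timesteps $t,\ldots,t+d-1$, and applies no further rule before timestep $t+d+1$. A forgetting rule applies to content $e$ and empties the neuron. At each timestep every neuron that can apply a rule does so. We omit $d$ if $d=0$, and $E$ if $E=s^b$. The system \emph{halts} when it becomes permanently inactive; we regard its run as continuing with empty timesteps.

We consider \emph{deterministic} systems, in which no two rules of a neuron apply to the same content. This is no restriction if all computations on an input give the same result. Indeed, we may order the rules of each neuron and remove from each regular expression the contents to which an earlier rule applies. To specify a deterministic neuron it suffices to give its action as an ultimately periodic function of its content.

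The input is a binary word $w$. If its $t$-th symbol is 1, a spike is added to the input neuron just before timestep $t$. The input is \emph{standard} if the number of 1s is bounded by a constant. Our constructions use standard input, and our lower bounds allow any finite input.

With \emph{standard output}, the result $\Pi(w)$ is the time between the first two firings of the output neuron. With \emph{generalised output} we fix a nonempty finite word over $\Nset$, called the marker. The \emph{spike train} of a neuron lists the number of spikes it sends at each timestep, and $\Pi(w)$ is the time between the first two occurrences of the marker in the spike train of the output neuron. Markers of length one give the generalised output of~\cite{N09}. Longer markers are needed to make the notion useful for standard rules. In both cases $\Pi(w)$ is undefined if there is no second firing or occurrence.

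\begin{defn}[Universal SN P system~\cite{N09}]
Let $\phi_0,\phi_1,\ldots$ be a G\"odel enumeration of the unary partial recursive functions. The system $\Pi$ is universal if there are recursive functions $f$ and $g$ with $\phi_e(y)=f(\Pi(g(e,y)))$ for all $e,y$, where each side is defined exactly when the other is.
\end{defn}

\begin{defn}[Index of a graph]\label{def:index}
A neuron is \emph{live} if it lies on a directed cycle or can be reached from one. A \emph{junction} is a neuron with at least two live in-neighbours. The \emph{index} of a graph is the largest number of junctions on a simple directed cycle, or 0 if there is no cycle.
\end{defn}

\section{Counter machines}\label{sec:cm}
A 2-counter machine has counter values $x_1,x_2\in\Nset$, a halt instruction, and instructions of the following forms. The instruction $INC(j),q$ adds 1 to $x_j$ and moves to $q$. The instruction $DEC(j),q,q'$ subtracts 1 from $x_j$ and moves to $q$ if $x_j>0$, and otherwise moves to $q'$.

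By Minsky's theorem~\cite[Chapter 14]{Minsky}, there are a 2-counter machine and recursive functions $f_0$ and $g_0\geqslant1$ with the following property. Started on $(x,0)$ with $x=g_0(e,y)$, the machine halts if and only if $\phi_e(y)$ is defined, and it then holds $(x_o,0)$ with $f_0(x_o)=\phi_e(y)$.

We replace the halt instruction of this machine by $e_1$, where
\begin{align*}
e_1&: INC(1),e_2, & e_2&: OUT,e_3,\\
e_3&: DEC(1),e_4,\mathit{halt}, & e_4&: DEC(1),e_4,e_2.
\end{align*}
The instruction $OUT$ leaves the counters unchanged. Call the resulting machine $C$. A non-halting computation of $C$ never executes $OUT$. A halting computation executes it exactly twice, with $x_o$ successful decrements $e_4$ in between, and ends with both counters empty. To prove a system universal it therefore suffices to simulate $C$, with an output event at each $OUT$, so that the time between the two events is an increasing affine function of $x_o$.

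\section{A universal SN P system with four rules}\label{sec:four}
\begin{theorem}\label{thm:four}
There is a universal SN P system $\Pi_4$ with standard input and standard output that has only 4 rules, all of them standard and without delay. If $C$ halts on input $x$ after $t$ steps, then $\Pi_4$ sends out exactly two spikes and halts, in time $O(t+x)$. Otherwise $\Pi_4$ sends out no spike and does not halt.
\end{theorem}

The proof takes up the rest of this section. The neurons of $\Pi_4$ and their rules are
\begin{align*}
\sigma_1&:\ ss^*/s\to s, & \sigma_2&:\ E_2/s\to s,\\
\sigma_3&:\ E_3/s^4\to s, & \sigma_4&:\ s^{M+1}(s^M)^*/s^M\to s,
\end{align*}
where $E_2$, $E_3$ and $M$ are defined below. The synapses are all six between $\sigma_1,\sigma_2,\sigma_3$, together with $(\sigma_1,\sigma_4)$ and $(\sigma_2,\sigma_4)$. The input neuron is $\sigma_3$ and the output neuron is $\sigma_4$. We write $a,r,c,o$ for the contents of $\sigma_1,\sigma_2,\sigma_3,\sigma_4$.

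Number the instructions of $C$ from 2 to $h$, with 2 the initial instruction and $h$ the halt instruction. The number 1 is reserved for reading input. Put
\[P=32h,\qquad a_0=16h+4.\]
Until Section~\ref{sec:out} we need only that $M$ is a positive multiple of 8.

\subsection{Algorithm overview}
We view $E_2$ as an infinite periodic binary word, the \emph{program}, whose $r$-th letter is 1 when $s^r\in L(E_2)$. So $r$ acts as a program pointer. We call a number $c$ a \emph{stop} if $s^c\in L(E_3)$. When $a>0$, no input arrives and $\sigma_4$ does not fire, a timestep has one of the four effects in Table~\ref{tab:step}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|rrrr}
letter at $r$ & is $c$ a stop? & $\Delta a$ & $\Delta r$ & $\Delta c$ & $\Delta o$\\ \hline
0 & no & $-1$ & $+1$ & $+1$ & $+1$\\
0 & yes & $0$ & $+2$ & $-3$ & $+1$\\
1 & no & $0$ & $0$ & $+2$ & $+2$\\
1 & yes & $+1$ & $+1$ & $-2$ & $+2$\\ \hline
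\end{tabular}
\caption{A timestep of $\Pi_4$. In the second row a letter is skipped.}\label{tab:step}
\end{table}

One period of the program simulates one instruction of $C$. The same word is run whichever instruction is current. The instruction is stored as a residue in $\sigma_3$, and the word contains, for each residue, a part that affects that residue only. We first construct this word while ignoring $\sigma_4$, which has no effect on the other neurons. We then pad the word so that $\sigma_4$ fires only at $OUT$.

\subsection{Encoding a configuration of $C$}
Divide the integers from 4 upwards into consecutive \emph{slots}, numbered $y=0,1,\ldots$. Slot $y$ is \emph{marked} if $y<P$ or $P$ divides $y$, and is \emph{plain} otherwise. A plain slot has length 3 and pattern $100$, and a marked slot has length 5 and pattern $10100$. The positions of the 1s are the stops. They form an ultimately periodic set, and this defines $E_3$.

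Let $\ell_y$ and $t_y$ be the lowest and highest stops of slot $y$. Then $\ell_{y+1}=t_y+3$, and $t_y-\ell_y$ is 0 for a plain slot and 2 for a marked slot. We say that the system is \emph{at} $(y,a)$ if $c=t_y+1$ and $\sigma_1$ has content $a$. Instruction $q$ with counter values $x_1,x_2$ is encoded by being at
\begin{equation}\label{eq:code}
y=P+8q+PMx_2,\qquad a=a_0+Mx_1.
\end{equation}

\subsection{The basic words}
Define
\[\w I=1,\qquad \w D=001,\qquad \w F=01,\qquad \w B=00\,01\,11,\]
\[\w S=00\,01\,01\,11\,\w F^2,\qquad \w H=00\,01\,01\,00\,11\,\w F^3,\qquad \w K=0^8\,11\,\w F^3.\]
A word \emph{takes} $(y,a)$ to $(y',a')$ if, starting at $(y,a)$ with $r$ on its first letter, the system arrives at $(y',a')$ with $r$ on the letter just after the word.

\begin{lemma}\label{lem:words}
Let $y\geqslant3$ and $a\geqslant4$. The basic words take $(y,a)$ to the following pairs.
\[
\begin{array}{ll}
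\w I:\ (y,a+1), & \w D:\ (y,a-1),\\
\w F:\ (y+1,a), & \w B:\ (y-1,a),\\
\w S:\ (y,a)\text{ if $y$ is plain}, & \w S:\ (y+2,a)\text{ if $y$ is marked},\\
\w H,\w K:\ (y,a)\text{ if $y,y-1$ are plain},\quad & \w H:\ (y+1,a-2)\text{ if $y$ is marked, $y-1$ plain}.
\end{array}
\]
The entry for $\w I$ holds for $a\geqslant2$, and that for $\w D$ holds for $a\geqslant3$. If $y$ is plain, then $\w D$ takes $(y,2)$ to $(y-1,3)$. If $y$ is marked, then $\w K$ started at $(y,2)$ halts $\sigma_1,\sigma_2,\sigma_3$.
\end{lemma}
\begin{proof}
Table~\ref{tab:step} gives four facts, each valid for both kinds of slot.
\begin{enumerate}
\item[(i)] From $c=t_y+1$, the letter 1 moves $c$ to $\ell_{y+1}$ and back, and adds 1 to $a$. The letters $00$ instead move $c$ to $\ell_{y+1}$ and subtract 2 from $a$.
\item[(ii)] From $c=\ell_y-1$, the letter 1 moves $c$ in steps of two past slot $y$ to $\ell_{y+1}$, and then to $t_y+1$. It adds 1 to $a$.
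\item[(iii)] From $c=\ell_{y+1}$, the letter 0 moves $c$ to $t_y$, and the next letter is skipped.
\item[(iv)] From $c=t_y$, the letters $11$ move $c$ to $t_{y-1}+1$ and add 2 to $a$.
\end{enumerate}
These give the entries for $\w I,\w D,\w F,\w B$. Since $t_y=\ell_y$ in a plain slot, repeated use of (iii) gives the plain cases of $\w S,\w H,\w K$.

If $y$ is marked, the prefix $00\,01\,01$ leaves $c=t_y-3=\ell_y-1$ and subtracts 2 from $a$. In $\w S$ the letters $11$ then return the system to $(y,a)$, by (ii) and (i). In $\w H$ the letters $0011$ are read as $0$, $01$, $1$. They move $c$ to $\ell_y$, $t_{y-1}$ and $t_{y-2}+1$, so the system is at $(y-2,a-2)$. The trailing copies of $\w F$ give the stated results.

Finally, start at $(y,2)$. After $00$ we have $a=0$ and $c=\ell_{y+1}$. In $\w D$ only $\sigma_2$ and $\sigma_3$ now fire, giving $a=2$ and $c=t_y$ with $r$ unchanged. If $y$ is plain, the next timestep gives $(y-1,3)$. In $\w K$, with $y$ marked, $\sigma_3$ and $\sigma_1$ fire alternately, and $(a,c)$ takes the values
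\[(1,t_y-1),\quad(0,t_y),\quad(1,\ell_y-2),\quad(0,\ell_y-1).\]
Now $r$ points to the seventh 0 of $\w K$, and none of the three rules applies.
\end{proof}

For an integer $\rho$ and a word $X$, put $X[\rho]=\w F^jX\w B^j$, where $0\leqslant j<P$ and $\rho+j\equiv0\pmod P$. Suppose $y>P$ and $a\geqslant4$, and read congruences modulo $P$. Then $\w S[\rho]$ adds 2 to $y$ if $y\equiv\rho$, and otherwise changes nothing. The word $\w H[\rho]$ takes $(y,a)$ to $(y+1,a-2)$ if $y\equiv\rho$, and changes nothing if $y\not\equiv\rho,\rho+1$.

For even $\rho$ and even $d$ with $2\leqslant d\leqslant2P$, define
\[\w{Move}(\rho,d)=\w H[\rho]\ \w S[\rho+1]\,\w S[\rho+3]\cdots\w S[\rho+d-3]\ \w H[\rho+d-1].\]

\begin{lemma}\label{lem:move}
Let $y>P$ be even and let $a\geqslant6$. If $y\equiv\rho\pmod P$, then $\w{Move}(\rho,d)$ takes $(y,a)$ to $(y+d,a-4)$. If $y\not\equiv\rho,\rho+d\pmod P$, it takes $(y,a)$ to itself.
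\end{lemma}
\begin{proof}
In the first case each factor acts in turn. In the second case the first factor does nothing, the factors $\w S$ address odd residues, and the only even residue affected by the last factor is $\rho+d$.
\end{proof}

\subsection{Testing the counters and reading input}
Let
\[\w T=\w I^2\ \w D^{a_0+8}\,\w I^{a_0+6}\ \w B^P\,\w S\,\w F^P,\]
and run $\w T$ from (\ref{eq:code}). Put $z_j=1$ if $x_j=0$, and $z_j=0$ otherwise.

If $x_1>0$, the first three factors cancel. If $x_1=0$, then $a=2$ when eight copies of $\w D$ remain. The slots $y-3,\ldots,y$ are plain, so each pair of these copies lowers $y$ by 1 and restores $a=2$. Next, $\w B^P$ reaches a marked slot exactly when $x_2=0$. Thus $\w T$ ends at
\begin{equation}\label{eq:test}
y=P+\rho+PMx_2,\qquad a=a_0+Mx_1+8z_1,\qquad\text{where }\rho=8q-4z_1+2z_2.
\end{equation}
Call $(q,z_1,z_2)$ the \emph{case}. The $4h$ cases have distinct even residues $\rho$ between 4 and $8h+2$, and in every case $a\geqslant a_0+8$.

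For $1<q<h$, the case determines the next instruction $q'$ and the changes $\varepsilon_1,\varepsilon_2\in\{-1,0,1\}$ of the counters. For $q=1$ we define
\[(q',\varepsilon_1,\varepsilon_2)=(1,1,0)\text{ if }z_2=0,\qquad (q',\varepsilon_1,\varepsilon_2)=(2,0,-1)\text{ if }z_2=1.\]
The system starts with $r=1$ and the encoding of $q=1$, $x_1=x_2=1$. Left alone, it increments $x_1$ once in each period.

Now suppose that input spikes arrive just before the second and fifth timesteps of $\w T$ in period number $x$. The first finds $c=\ell_{y+1}$ and changes it to $t_{y+1}+1$, with $a$ and $r$ unchanged. So the first $\w I$ starts afresh from slot $y+1$. The second spike does the same to the second $\w I$. Together they add 2 to $y$, and so $\w T$ produces the residue of the case $z_2=1$ although $x_2=1$. The period then ends with the initial configuration of $C$ on input $x$.

The earlier periods all have equal duration. The input word can therefore be taken to be $10^{\alpha x+\beta}1001$ for fixed integers $\alpha,\beta$. To allow for its leading 1 we lower the initial content of $\sigma_3$ by one.

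\subsection{Halting}
Let $\rho_h=8h-2$ be the residue of $(h,1,1)$, which is the only case in which $C$ halts. We follow $\w T$ by
\[\w{Move}(\rho_h,P)\quad\text{and}\quad\w{Halt}=(\w D^{a_0+2}\,\w K\,\w I^{a_0+2})[\rho_h].\]
In the halting case the move lowers $a$ to $a_0+4$. Then $\w K$ starts on a marked slot with $a=2$, and the three neurons halt. In every other case $\w K$ starts with $a\geqslant6$, on a slot that is plain and follows a plain slot. So the two words change nothing.

\subsection{$\Pi_4$ simulating an instruction}
The program continues with $\w I^{16M}$. We then treat the cases with $q\neq h$ one after another. For a case with residue $\rho$, put
\[m=4M+2z_1-\varepsilon_1M/4,\qquad \nu=6M+\varepsilon_2M,\qquad \rho'=16h+8q'-2.\]
Since $m-1\leqslant5M\leqslant\nu\leqslant7M\leqslant2(m-1)$, we can write $\nu P$ as a sum of $m-1$ terms, each $P$ or $2P$. Append $\w{Move}(\rho,d)$ for each such term $d$, and then append
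\[\w{Move}(\rho,\rho'-\rho)\ \w S[\rho'].\]
For the chosen case, these words subtract $4m$ from $a$ and add $\nu P+16h+8q'-\rho$ to $y$.

By Lemma~\ref{lem:move} they affect no other case. Indeed, a case not yet treated has a residue that is at most $8h+2$ and differs from $\rho$. A case already treated has a residue that is a multiple of 8 between $16h$ and $24h$. Neither residue equals $\rho$ or $\rho'$.

Finally append $\w B^{16h+6MP}$. By (\ref{eq:test}) the system ends at
\[y=P+8q'+PM(x_2+\varepsilon_2),\qquad a=a_0+M(x_1+\varepsilon_1),\]
which encodes the next configuration.

\subsection{Producing the output}\label{sec:out}
The content of $\sigma_4$ grows throughout the computation. It must step over every number congruent to 1 modulo $M$, except once at each $OUT$.

Let $f_i\in\{0,1\}$ record whether $\sigma_i$ fires at a timestep. Then $a+r$ changes by $2f_3$, $c$ changes by $f_1+f_2-4f_3$, and $o$ changes by $f_1+f_2-Mf_4$. Hence
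\begin{equation}\label{eq:inv}
o-c-2a-2r \pmod M
\end{equation}
is constant, except that it falls by 2 when the input suffix $1001$ is read.

Cut the word constructed above into \emph{pieces}, each of which is $\w T$, $\w{Halt}$, a move, $\w S[\rho']$, $\w I$ or $\w B^2$. The lengths of the pieces are bounded independently of $M$. Each letter takes at most four timesteps, so $o$ grows by at most $W$ during a piece, where $W$ is eight times this bound. We now fix
\[M=128hW.\]

We will make the period length a multiple of $M/2$, so that $2r\bmod M$ depends only on the position within the period. Let $q_o$ be the number of $OUT$. In (\ref{eq:code}) we have $c\equiv t_P+1+24q\pmod M$. By (\ref{eq:inv}) we may choose the initial value $o\geqslant2M$ so that each period starts with
\begin{equation}\label{eq:start}
o\equiv24(q-q_o)\pmod M
\end{equation}
once the input has been read, and with $o\equiv24(1-q_o)+2$ before then.

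Between pieces, $y$ is even and greater than $P$, and $a\geqslant a_0$. At a given place between pieces, the pair $(y\bmod PM,\ a\bmod M)$ is determined by the case. The first entry determines $c\bmod M$, since $t_{y+P}=t_y+3P+2$ for $y\geqslant P$. Also, all slots have odd length, so $c$ has the same parity at all such places. By (\ref{eq:inv}), \emph{at any given place between pieces $o$ has at most $8h$ possible residues modulo $M$, and all are even.} The factor 2 accounts for whether the input has been read.

The word $\w I$ gives $\sigma_4$ the successive contents $o+2,o+4$, and $\w D$ gives it $o+1,o+2,o+4$. So for even $o$, the word $\w I$ never makes $\sigma_4$ fire, and $\w D$ does so exactly when $o\equiv0\pmod M$.

\begin{lemma}\label{lem:pad}
Let $R$ be a set of at most $8h$ even residues modulo $M$, and let $M/8\leqslant k<M/4$. There is a word of length $4k$ which, whenever $a\geqslant a_0$ and $o\bmod M\in R$, takes $(y,a)$ to itself and adds $8k$ to $o$ without $\sigma_4$ firing.
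\end{lemma}
\begin{proof}
The word has $2k$ blocks, each $\w I$ or $\w D$. Call position $j\in\{0,\ldots,2k-1\}$ critical if $o+4j\equiv0\pmod M$ for some $o\in R$. There are at most $16h\leqslant k$ critical positions. Put $\w D$ in the last $k$ non-critical positions, and $\w I$ elsewhere. In every suffix the copies of $\w I$ outnumber those of $\w D$ by at most $16h$. Hence $a\geqslant a_0-16h=4$ between blocks, and Lemma~\ref{lem:words} applies throughout. No copy of $\w D$ starts with $o\equiv0$.
\end{proof}

We begin the period with $\w D\w I$. By (\ref{eq:start}), this makes $\sigma_4$ fire once if $q=q_o$, and not otherwise. Working from left to right, we insert a word from Lemma~\ref{lem:pad} before each piece, taking $R$ to be the set of possible residues at that place. We choose $k$ so that none of the intervals $[o+8k,\,o+8k+W]$ with $o\in R$ contains a number congruent to 1 modulo $M$. At most $8h(W/8+1)$ of the $M/8=16hW$ choices are excluded, so such a $k$ exists. Then $\sigma_4$ cannot fire during the piece, and its rule does not apply if the other neurons halt there.

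The length of the resulting word is a multiple of 4. This is because $\w S,\w H,\w K,\w I\w D,\w F\w B$ and the inserted words have such lengths, as do the unmatched factors $\w I^{16M}$ and $\w B^{16h+6MP}$. One last word from Lemma~\ref{lem:pad} therefore brings the length to a multiple of $M/2$. The program is this word repeated for ever, which defines $E_2$.

Neuron $\sigma_4$ now fires exactly at the second timestep of each period that simulates $OUT$. The duration of a period depends only on its case. So the simulation takes linear time, and the interval between the two output spikes is an increasing affine function of $x_o$. This proves Theorem~\ref{thm:four}.\qed

\section{Universal SN P systems on a given graph}\label{sec:graphs}
In both constructions of this section, neurons that are not live have no rules. We begin with extended rules, where the encoding of~\cite{N09} adapts to an arbitrary graph.

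\begin{theorem}\label{thm:ext}
Every graph of index at least 1 is the synapse graph of a universal extended SN P system without delay, with standard input and a marker of length one.
\end{theorem}
\begin{proof}
Let the neurons be $\sigma_1,\ldots,\sigma_n$, and let $u$ be a junction on a cycle. We show that the neurons reachable from $u$ can act as arbitrary automata, each with $Q$ states and one counter, which at every timestep send a message from $\{0,\ldots,B-1\}$ to their out-neighbours. Here $Q\geqslant1$ and $B\geqslant3$ are arbitrary.

Put $W=B^{n+1}$, $L=(2Q+1)W$ and $N=(n+1)L$. A live neuron that is not reachable from $u$, and has $k$ live in-neighbours, starts with $kN$ spikes and has the rule $s^{kN}\to s^N$. A neuron $\sigma_j$ at distance $d_j$ from $u$ sends message $m_j$ as
\[N+(n-d_j)L+m_jB^j\]
spikes. When it is in state $q<Q$ with counter value $x$, its content is
\[W(Qx+q)+b_j+\sum_i m_iB^i+\iota.\]
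Here the sum runs over the messages just received, $\iota$ is the input bit, and $b_j$ is the constant part of the amount received, which is a multiple of $W$. The state, the messages, the input bit and whether $x=0$ are all ultimately periodic functions of this content.

To move to $(q',x')$ with $|x'-x|\leqslant1$, the neuron consumes all but $W(Qx'+q')$ spikes. So it consumes at least $b_j-2QW$. We have $b_j\geqslant N+(n-d_j+1)L$. For $\sigma_j\neq u$ this is supplied by an in-neighbour closer to $u$, and for $u$ it follows from $b_j\geqslant2N$. Thus each neuron consumes at least as many spikes as it sends, and the rules are legal.

Let $u$ hold the control and first counter of $C$, and let the next neuron on the cycle hold the second counter. Commands pass along the synapse between them, and the results of tests are forwarded around the cycle. Neuron $u$ reads the input by counting the time between two spikes. It is also the output neuron, and sends a reserved message at each $OUT$.
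\end{proof}

\begin{theorem}\label{thm:std}
Every graph of index at least 2 is the synapse graph of a universal SN P system with standard input and generalised output, whose rules are standard firing rules without delay.
\end{theorem}

The rest of this section is the proof. Live neurons will fire at almost every timestep, and we call a timestep at which one does not fire a \emph{pause}. Two junctions hold the counters. Their contents climb steadily, and each pauses at certain values. When their pauses coincide, one of them drops by a chosen amount, and this amount selects the next coincidence.

\subsection{Pauses and speeds}
Each live neuron that is not a junction starts with one spike and has the rule $s\to s$. It repeats the pauses of its live in-neighbour one timestep later.

Take a synapse from a live neuron into a junction, and follow live in-neighbours backwards from its tail. The first junction met, possibly the tail itself, is the \emph{source} of the synapse. Each pause of the source causes one missing spike on the synapse after a fixed lag. We call this missing spike a \emph{loss}. A synapse with no source has no losses.

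Form an auxiliary graph on the junctions, with an arc from $\tau$ to $\sigma\neq\tau$ when $\tau$ is the source of a synapse into $\sigma$. By hypothesis it has a cycle. Choose a shortest one, and let $u\to v$ be one of its arcs. Call its other members \emph{relays}. This cycle has no chords, and the junctions outside it will never pause. So the losses at a member of the cycle are caused only by its predecessor and by itself. At least one of its synapses has the predecessor as source, and its own pauses cause losses only at later timesteps.

We program a junction with $k$ live in-neighbours by giving each content $x\geqslant k$ a \emph{speed} $\delta(x)\leqslant k$. Speed $k$ means that no rule applies, so that the neuron pauses. At a smaller speed it fires and consumes $k-\delta(x)$ spikes. In a timestep with $l$ losses its content changes by $\delta(x)-l$. All speeds are 1 unless stated otherwise, and $k$ always refers to the junction under discussion.

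The computation will consist of well separated \emph{episodes}, in each of which every member of the chosen cycle pauses at most once. So a junction suffers at most $k$ losses in an episode. A junction outside the cycle starts at content $2k$ and has $\delta(2k)=0$. It never pauses, and after each episode it climbs back to rest at $2k$.

\subsection{Relays}
A relay also starts at $2k$. It has
\[\delta(2k)=0,\qquad\delta(2k-1)=k,\qquad\delta(\theta)=2k-\theta\]
for a large constant $\theta$. After a pause of its predecessor, the first loss takes it below $2k$. It climbs by at most 1 per timestep, so it reaches $2k-1$ and pauses.

At most $k-1$ losses remain, so its next content is at least $2k$. If it equals $2k$, no losses remain and the relay is at rest. Otherwise, $j\geqslant2$ timesteps after the pause its content is at least $(2k-1)+k+(j-1)-(k-1)>2k$. It therefore climbs to $\theta$, which we choose so large that all losses are over by then, and returns to $2k$.

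A relay thus answers one pause with exactly one pause, a fixed positive time later. Hence a pause of either of $u,v$ produces a fixed nonempty pattern of losses at the other.

\subsection{Gates and meetings}
Consider one of $u,v$. Suppose that the losses caused by a pause of the other begin $d\geqslant0$ timesteps after that pause, with $\mu$ simultaneous losses. If $d=0$ then $\mu=1$, since only a direct synapse can act at once. In particular $\mu=k$ implies $d\geqslant1$.

A \emph{gate} is a content $e$ with $\delta(e)=k$. A \emph{sending gate} has no further structure. A \emph{receiving gate} has speed $k-1$ on a long interval of constant length that starts at $e+k$. It also has a \emph{trap}, which is the content $e+k-\mu$ if $\mu<k$, and $e+k-1$ if $\mu=k$. The trap lies strictly between $e$ and $e+k$. Its speed is $1+J$ for a large negative number $J$, called the \emph{jump}.

There are two kinds of episode. In a \emph{solo passage}, one of $u,v$ reaches a gate $e$ while the other is far from all of its gates. The first neuron moves to $e+k$ and suffers at most $k-1$ later losses, so it does not return to $e$. At a receiving gate its content does not decrease while these losses arrive, provided the interval of speed $k-1$ is long enough. So it misses the trap.

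In a \emph{meeting}, one neuron, the sender, reaches a sending gate at some time $t$. The other, the receiver, reaches a receiving gate at time $t+d$ if $\mu<k$, or at time $t+d-1$ if $\mu=k$. Here $d,\mu,k$ are the constants of the receiver. In both situations the first losses put the receiver exactly on its trap, and it jumps.

The receiver pauses no earlier than the sender, so neither neuron is disturbed before reaching its gate. The sender suffers at most one loss during its pause and at most $k$ in all. Its content is therefore at least $e+k-1$ after one timestep, and at least $e+j-1$ after $j\geqslant2$ timesteps. So it too pauses only once.

Assume that jumps land far from gates. Then there is a constant $\Gamma$, depending only on the graph, with the following properties. Each episode is over within $\Gamma$ timesteps, after which $u$ and $v$ climb at speed 1 and all other neurons are at rest. Apart from the jump, an episode displaces $u$ and $v$ by at most $\Gamma$ from motion at speed 1. The final displacements depend only on which neurons pass which kinds of gate.

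\subsection{Encoding a configuration of $C$}
Replace the halt instruction of $C$ by an endless loop of increments, and put three instructions $INC(2)$ at the start. The \emph{states} are the instructions, together with one auxiliary state for each outcome of each instruction. Number them $0,\ldots,n-1$, with all instructions before all auxiliary states and with 0 the first instruction. Let $*$ be the auxiliary state of $OUT$. Put
\[\eta=(2n+4)\Gamma,\qquad\Lambda=20\eta,\qquad N=2\Lambda n^2,\]
\[\alpha_i=2\Lambda i,\qquad\beta_i=2\Lambda ni\ \ (i\neq *),\qquad\beta_*=2\Lambda n{*}+\Lambda.\]
The $n^2$ differences $\beta_j-\alpha_i$ are distinct modulo $N$, and
\begin{equation}\label{eq:order}
0<\alpha_j-\alpha_i<\beta_j-\beta_i<N\qquad\text{for }i<j.
\end{equation}

The gates of $u$ are the numbers $UN+\alpha_i$, and those of $v$ are $VN+\beta_i$, for $U,V\geqslant1$. Each state $i$ has a designated receiver, given by Table~\ref{tab:trans}. The gates numbered $i$ are receiving gates in that neuron and sending gates in the other. Instruction $i$ with counter values $x_1,x_2$ is encoded by a meeting at the gates numbered $i$, with $U=x_1+4$ and $V=x_2+4$.

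\begin{table}[h]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{to the auxiliary state} & \multicolumn{2}{c}{to the next instruction}\\
instruction & receiver & $(\Delta U,\Delta V)$ & receiver & $(\Delta U,\Delta V)$\\ \hline
$INC(1)$ & $u$ & $(0,0)$ & $v$ & $(1,0)$\\
$INC(2)$ & $u$ & $(0,0)$ & $u$ & $(0,1)$\\
$DEC(1)$, $x_1>0$ & $u$ & $(-2,0)$ & $v$ & $(1,0)$\\
$DEC(1)$, $x_1=0$ & $u$ & $(-1,0)$ & $v$ & $(1,0)$\\
$DEC(2)$, $x_2>0$ & $v$ & $(0,-2)$ & $u$ & $(0,1)$\\
$DEC(2)$, $x_2=0$ & $v$ & $(0,-1)$ & $u$ & $(0,1)$\\
$OUT$ & $v$ & $(0,-1)$ & $u$ & $(0,1)$\\ \hline
\end{tabular}
\caption{The two transitions that simulate each instruction. The receiver shown is that of the state being left.}\label{tab:trans}
\end{table}

\subsection{Simulating an instruction}
Consider a transition of Table~\ref{tab:trans} from state $i$ to state $j$. The contents of $u$ and $v$ must change by $\alpha_j-\alpha_i+N\Delta U$ and $\beta_j-\beta_i+N\Delta V$. By (\ref{eq:order}), in every entry of the table the sender's change $\tau$ satisfies $0<\tau<N$, and the receiver's change is $\tau+J_0$ with $J_0<0$. Both $\tau$ and $J_0$ are multiples of $\Lambda$.

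First consider an ideal motion, in which the receiver jumps by $J_0$ at time 0 and both contents then climb at speed 1. They reach the required gates together at time $\tau$. Throughout, their difference is congruent to $\beta_j-\alpha_j$, so they can be on gates simultaneously only if both gates are numbered $j$. The sender first reaches such a gate at time $\tau$. It follows that the jump lands at distance at least $\Lambda$ from every gate. It also follows that at each intermediate gate passage the other neuron is at distance at least $\Lambda$ from its gates. There are at most $2n$ such passages.

In the actual system use the jump $J_0+\xi$, where $|\xi|\leqslant3\eta$. By induction over the passages, the contents stay within $\eta+|\xi|\leqslant4\eta$ of their ideal values. Since $\Lambda=20\eta$, the intermediate passages are well separated solo passages, and they occur in the ideal order. Their total displacements are therefore independent of $\xi$.

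Consequently, increasing $\xi$ by 1 makes the neuron that jumped due at its gate $j$ exactly one timestep earlier, and does not affect the other. For $\xi=0$ the two due times differ by at most $2\eta$. A meeting requires a specified difference of absolute value at most $\Gamma\leqslant\eta$. So some $\xi$ in the permitted range produces the meeting for state $j$. By periodicity $\xi$ depends only on the transition.

We give these jumps to the traps. A counter is always tested by the neuron that holds it. For $DEC(1)$, the trap with $U=4$ gets the jump for the zero outcome and those with $U>4$ get the other jump, and similarly for $DEC(2)$. Every jump lands above $N$, so the neuron holds enough spikes to make it. The finitely many low traps that are never used keep speed 1. The speeds are ultimately periodic, and so they define finite sets of standard rules.

\subsection{Input and output}
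Let $v$ be the input neuron. Set $\delta(N-\Lambda)=0$ in $v$ and start it at that content. Start $u$ at $4N-2\Lambda$. Then $u$ climbs by solo passages, gaining $N$ spikes in each round of a fixed duration, while $v$ absorbs its losses and returns to rest.

An input spike that finds $v$ at rest starts it climbing towards its gate $N$. We send this spike when $u$ is about $\Lambda$ below the gate $(x+4)N$, at the exact timestep that produces a meeting for state 0. This timestep is an affine function of $x$. At that meeting $U=x+4$ and $V=1$. The three initial increments, in which $v$ never jumps, bring $V$ to 4. The simulation of $C$ on input $x$ then begins.

Let $u$ be the output neuron. In the ideal motion, the time between consecutive pauses of $u$ is an even multiple of $\Lambda$, unless $u$ jumps by an odd multiple in between. Odd multiples occur only on entering or leaving $*$, and on entering $*$ it is $v$ that jumps. The actual times differ from the ideal ones by at most $8\eta<\Lambda/2$.

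So the gap $g$ between the pause of $u$ at a meeting for $*$ and its next pause occurs nowhere else. It is the same on both visits to $*$. We take the marker $01^{g-1}0$, which occurs once for each $OUT$. Each transition has a fixed duration, so the result is an increasing affine function of $x_o$. This proves Theorem~\ref{thm:std}.\qed

\section{Lower bounds}\label{sec:lower}
In this section delays and forgetting rules are allowed. Call a run \emph{periodic} if the sequence of tuples of rules applied at its timesteps is ultimately periodic.

\begin{lemma}\label{lem:dec}
If the run of $\Pi$ is periodic on every input $w$ for which $\Pi(w)$ is undefined, then $\Pi$ is not universal.
\end{lemma}
\begin{proof}
A periodic run has a finite certificate. It consists of times $t<t'$, after the end of the input, with the following properties. The pending rules and remaining delays agree at the two times. Each neuron gains some $\Delta\geqslant0$ spikes between them. Each content $x$ at which that neuron selects an action in this interval selects the same action as $x+j\Delta$, for all $j\geqslant0$.

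These conditions are decidable, and they imply that the interval repeats for ever. From a certificate we can decide whether $\Pi(w)$ is defined. By running $\Pi$ while searching for a certificate we therefore decide its domain. For a universal system this would decide the halting problem.
\end{proof}

\begin{theorem}\label{thm:lower}
Consider a run of a deterministic SN P system on a finite input, and let $G_\infty$ be the subgraph induced by the neurons that fire infinitely often. If the run is not periodic, then $G_\infty$ has index at least 1. If in addition the rules are standard, then $G_\infty$ has index at least 2.
\end{theorem}
\begin{proof}
Say that a neuron \emph{oscillates} if its content is unbounded but does not tend to infinity. Such a neuron lies in $G_\infty$, since forgetting rules apply only to bounded contents. Choose $\theta$ and $m$ so that, above $\theta$, the action of each neuron depends only on its content modulo $m$.

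We claim that some strongly connected component of $G_\infty$ contains two oscillating neurons. Suppose not. Treat the components in topological order, and then the neurons outside $G_\infty$ one at a time. By induction, the spike trains that enter the current set $K$ are ultimately periodic, with some common period $p$.

At most one neuron of $K$ oscillates, and it takes some value infinitely often. Each of the others is bounded or tends to infinity. So there are arbitrarily late times $t<t'$, congruent modulo $p$, at which
\begin{itemize}
\item the pending rules and remaining delays in $K$ agree;
\item the bounded neurons and the oscillating neuron have equal contents;
\item the remaining neurons have congruent contents modulo $m$, and never again fall to $\theta$.
\end{itemize}
By induction on $j$, the same rules are applied in $K$ at times $t+j$ and $t'+j$. Hence the whole run is periodic. This contradiction proves the claim.

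Let $K$ be a component with two oscillating neurons. Every neuron of $G_\infty$ receives infinitely many spikes, so it has an in-neighbour in $G_\infty$. Thus all neurons of $G_\infty$ are live in $G_\infty$. If $K$ contained no junction of $G_\infty$, it would be a simple cycle that receives only finitely many spikes from outside. Each firing in $K$ would consume at least as many spikes as it passes on within $K$, and all contents in $K$ would be bounded. So $K$ contains a junction, and the index is at least 1.

Now let the rules be standard. A neuron of $K$ that is not a junction eventually receives at most one spike per timestep. From then on it cannot climb past a content to which one of its rules applies. It would have to land on that content, and it would then consume at least one spike and receive at most one before it next selects a rule. An oscillating neuron has rules that apply to arbitrarily large contents, and it repeatedly climbs past them. So both oscillating neurons are junctions.

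Take a shortest path in $K$ between two distinct junctions, and a shortest path back. Each interior neuron of the first path has only one in-neighbour in $G_\infty$, so the second path cannot visit it. The two paths form a simple cycle with two junctions.
\end{proof}

\begin{corollary}\label{cor:rules}
The least number of rules in a universal SN P system with standard output is 4. This holds for standard and for extended rules, with or without delays and forgetting rules.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:four} gives the upper bound. By Lemma~\ref{lem:dec}, a universal system has a non-periodic run in which the output neuron fires at most once. By Theorem~\ref{thm:lower}, a junction and two of its in-neighbours fire infinitely often in that run. These three neurons and the output neuron each have a rule.
\end{proof}

The index of a subgraph is at most that of the whole graph. So Theorems~\ref{thm:ext}, \ref{thm:std} and~\ref{thm:lower}, together with Lemma~\ref{lem:dec}, give our classification.

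\begin{corollary}\label{cor:graphs}
A graph is the synapse graph of a deterministic universal SN P system with generalised output and extended rules if and only if its index is at least 1. It is the synapse graph of such a system with standard rules if and only if its index is at least 2.
\end{corollary}

In particular, with generalised output the least number of synapses is 4 for extended rules and 5 for standard rules. For the lower bounds, there are at least three live neurons, each has an incoming synapse, and each junction has two. The bounds are attained by two 2-cycles that share a neuron, and by the complete directed graph on three neurons with one synapse removed. The first of these is the graph of the 3-neuron system in~\cite{N09}. It has index 1, so no choice of standard rules makes it universal.

For extended rules the classification carries over to standard output.

\begin{corollary}\label{cor:stdout}
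A graph $G$ with a given output neuron $\sigma$ carries a deterministic universal extended SN P system with standard output if and only if $G-\sigma$ has a cycle that contains a junction of $G-\sigma$ and from which $\sigma$ can be reached in $G$.
\end{corollary}
\begin{proof}
For necessity, delete the neurons that cannot reach $\sigma$, and apply Lemma~\ref{lem:dec} and Theorem~\ref{thm:lower}. For sufficiency, use the construction of Theorem~\ref{thm:ext} in $G-\sigma$, and forward the $OUT$ message to an in-neighbour of $\sigma$. Only finitely many different amounts can arrive at $\sigma$. It consumes the amount and sends one spike when that in-neighbour reports $OUT$, and otherwise forgets the amount. The automata ignore this spike in the digit $\iota$. The other live neurons get the additional rule $s^{kN+1}\to s^N$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:four} and Corollary~\ref{cor:rules} give matching bounds on the number of rules in a universal SN P system. The same system has the least possible number of neurons. Deleting its output neuron leaves a fixed system of 3 standard rules for which halting on a given input is undecidable. By Theorem~\ref{thm:lower}, every run of a system with 2 rules is periodic.

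The program of the simulated machine must still be stored somewhere. In $\Pi_4$ it lies in the regular expression $E_2$, which is long, although of length polynomial in $h$. Like the 4-neuron system of~\cite{N09}, our systems use recursive encodings of input and output and rely on Minsky's 2-counter simulation, with its double exponential overhead. We have not tried to optimise the running time or the length of the expressions.

Corollary~\ref{cor:graphs} locates the difference between the two types of rule. With extended rules, one junction supplies enough spikes for every neuron on its cycle to act as a counter. With standard rules, each counter must itself be a junction.

Two classification problems remain. With standard rules and standard output, Theorem~\ref{thm:lower} requires index at least 2 after the output neuron is deleted. An exact criterion must also describe what a neuron that almost never fires can detect. It would also be interesting to classify the graphs on which non-deterministic systems generate all recursively enumerable sets, since our periodicity argument does not apply to such systems.

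\end{document}
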